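\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{dfn}{Definition}[section]

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\varkappa}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\tO}{\widetilde O}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qed}{\hfill\rule{1ex}{1ex}\par\medskip}

\begin{document}
\title{Arnold diffusion along a prescribed curve\\ by a random choice of homoclinic excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}
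\maketitle

\begin{abstract}
We give a short proof of the theorem of Davletshin and Treschev on the passage through strong resonances in a priori unstable Hamiltonian systems. The argument works in the whole space of actions. For an open dense set of $C^r$ perturbations, $r=4,5,\ldots,\infty,\omega$, and any rectifiable curve, we obtain a trajectory whose actions follow the curve with accuracy $\eps^{1/8}$ and with average velocity of order $\eps/|\log\eps|$. The curve may run along resonances and through multiple resonances. We choose the homoclinic excursions at random and show that the resulting process increases the phase density by a bounded factor only. The resonant zones are then negligible because their volume is small, and the dynamics inside them need not be studied.
\end{abstract}

\section{Introduction}

In 1964 Arnold \cite{Arn} showed by an example that an arbitrarily small perturbation of an integrable Hamiltonian system can move the actions a distance of order one. To decide whether this is typical one has, in general, to deal with exponentially small effects; see \cite{AKN}, and the recent preprint \cite{Gul} for autonomous analytic systems. Such effects are absent in the a priori unstable systems
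\begin{equation}
\label{ham}
\begin{gathered}
 H=H_0(y,v,u)+\eps H_1(y,x,v,u,t)+\eps^2H_2(y,x,v,u,t,\eps),\\
 \dot y=-H_x,\quad \dot x=H_y,\quad \dot v=-H_u,\quad \dot u=H_v .
\end{gathered}
\end{equation}
Here $y$ belongs to the closure of a bounded domain $\DD\subset\mR^n$, $n\ge2$, $x\in\mT^n=\mR^n/\mZ^n$, $t\in\mT$, and $q=(v,u)$ belongs to a plane domain. We put $E(y)=H_0(y,0)$, $\nu=E_y$, and work under the following hypotheses.
\medskip

${\bf H_01}$. {\it $H_0=F(y,f(q))$ with $F,f\in C^4$.}

${\bf H_02}$. {\it The origin is a nondegenerate saddle of $f$, and its separatrices form a figure-eight with no other critical points. The saddle is hyperbolic for each $H_0(y,\cdot)$, that is, $F_f(y,f(0))\ne0$.}

${\bf H_03}$. {\it $\det E_{yy}\ne0$ on $\overline\DD$.}

${\bf H_11}$. {\it $H_1\in C^r$, $r\ge4$, and $H_2$ is bounded in $C^4$ uniformly in $\eps$.}
\medskip

Smoothness on a closed set means smoothness in a neighbourhood of it. The expected picture is described in \cite{AKN,DT18}.

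\begin{conj}
\label{conj}
{\bf A.} The actions drift for an open dense set of functions $H_1$.

{\bf B.} The drift can follow any given smooth curve in $\DD$.

{\bf C.} Its average velocity can be of order $\eps/|\log\eps|$.
\end{conj}

The case $n=1$ was settled by Treschev \cite{Tr04}. In higher dimension diffusion was obtained from transition chains and the scattering map \cite{DLS16}, and by variational methods \cite{BBB,CY}; the paper \cite{BBB} also gives the velocity $\eps/|\log\eps|$ for a class of systems. Gidea, de la Llave and Seara \cite{GLS} replaced the study of resonances by Poincar\'e recurrence. This leads to a simple proof of the existence of diffusion, and to its analytic genericity \cite{CdL}, but gives no bound on the time.

As far as we know, the only treatment of {\bf A}, {\bf B} and {\bf C} together for $n\ge2$ is based on the separatrix map \cite{Tr02}. For $k=(\hat k,k_0)\in\mZ^{n+1}\setminus\{0\}$ let
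$$
 S^k_\delta=\{y:\ |\langle\hat k,\nu(y)\rangle-k_0|\le\delta\},\qquad \delta=O(1/|\log\eps|).
$$
Treschev \cite{Tr12} proved the conjecture outside finitely many of these strips, the neighbourhoods of the {\it strong} resonances. The strips were crossed by Davletshin and Treschev, first for trigonometric perturbations \cite{DT16} and then in general.

\begin{theo}
\label{DT}
{\rm\cite{DT18}} Let $H_1$ be typical. Let $\chi$ be a piecewise smooth arc of length $O(\delta)$ whose ends $\chi_0,\chi_1$ lie on opposite sides of $S^k_\delta$, and which meets the strong resonance $S^k_0$ transversally, away from multiple resonances. Then there is $c_v>0$ such that for all small $\eps>0$ system (\ref{ham}) has a trajectory, $0\le t\le T$, for which

(i) $|y(0)-\chi_0|<\eps^{1/(7n)}$ and $|y(T)-\chi_1|<\eps^{1/(7n)}$,

(ii) $\dist(y(t),\chi)<\eps^{1/(8n)}$ for all $t\in[0,T]$,

(iii) $c_vT\eps<1$.
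\end{theo}

The bound on the length holds for the part of a fixed transversal curve that lies in the strip. In \cite{DT18} it is implicit in the statement and is used in the proof of (iii). ``Typical'' means that the admissible functions $H_1$ form an open dense set, which has full measure in every family from an open dense set of finite-parameter families.

The proof in \cite{DT18} uses the separatrix map and several lemmas of \cite{Tr12}. It deforms the curve to avoid multiple resonances of growing order, estimates the density of lattices on a torus, and compares the motion near each resonance with that of a pendulum with a torque. We prove a stronger statement without any of these tools.

Fix one loop of the figure-eight and a point $q_*\neq0$ on it. Let $\gamma(y,t)$ be the homoclinic solution of the system with Hamiltonian $H_0(y,\cdot)$ such that $\gamma(y,0)=q_*$. The Poincar\'e--Melnikov potential is
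\begin{equation}
\label{Theta}
 \Theta(y,x,\tau)=-\int_{-\infty}^{\infty}\!\Big(H_1\big(y,x+\nu t,\gamma(y,t-\tau),t\big)-H_1(y,x+\nu t,0,t)\Big)dt ,
\end{equation}
where $\nu=\nu(y)$. It is of class $C^3$, and $\Theta(y,x+\nu,\tau-1)=\Theta(y,x,\tau)$. Put
$$
 \VV(y)=\{\Theta_x(y,x,\tau):\ \Theta_\tau(y,x,\tau)=0,\ \Theta_{\tau\tau}(y,x,\tau)\ne0\}\subset\mR^n .
$$
We need one nondegeneracy condition at a point $y$.
\medskip

${\bf H_1^*}$. {\it The convex hull of $\VV(y)$ contains a neighbourhood of zero.}

\begin{theo}
\label{main}
Assume ${\bf H_01}$--${\bf H_03}$ and ${\bf H_11}$, and let ${\bf H_1^*}$ hold at all points of a compact set $\KK\subset\DD$. Then there is $c_v>0$, and for each $\Lambda>0$ there is $\eps_0>0$, with the following property. For every $\eps\in(0,\eps_0)$ and every rectifiable curve $\chi\subset\KK$ of length $0<|\chi|\le\Lambda$, system (\ref{ham}) has a trajectory, $0\le t\le T$, for which

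(i) $y(0)$ and $y(T)$ are at distance less than $\eps^{1/8}$ from the initial and the final point of $\chi$ respectively,

(ii) $\dist(y(t),\chi)<\eps^{1/8}$ for all $t\in[0,T]$,

(iii) $c_vT\eps/|\log\eps|<|\chi|$.
\end{theo}

\begin{theo}
\label{typ}
Let $r\in\{4,5,\ldots,\infty,\omega\}$, and let $B^l$ be a closed ball in $\mR^l$, $l\ge0$. The $C^r$ families $H_1(\cdot,c)$, $c\in B^l$, for which ${\bf H_1^*}$ holds at all $(y,c)\in\overline\DD\times B^l$ form an open dense set.
\end{theo}

For $r=\omega$ we use the space of bounded holomorphic functions on a fixed complex neighbourhood of the real domain.

Theorem \ref{DT} follows. Indeed, by Theorem \ref{typ} it is typical that ${\bf H_1^*}$ holds on all of $\overline\DD$. Theorem \ref{main} is uniform in the curve, so it applies to an arc which depends on $\eps$. We have $\eps^{1/8}<\eps^{1/(7n)}<\eps^{1/(8n)}$, and $|\chi|=O(1/|\log\eps|)$ gives $T=O(1/\eps)$. Applied to a fixed curve, the two theorems give the global result \cite[Theorem 3]{DT18} and Conjecture \ref{conj}, with no assumption on the position of the curve relative to the resonances.

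\begin{rem}
{\rm Hypothesis ${\bf H_14}$ of \cite{DT18} represents each small vector as an average of elements of $\VV(y)$ at the crossing point. Hence it implies ${\bf H_1^*}$ at that point and near it. Hypotheses ${\bf H_12}$ and ${\bf H_13}$ of \cite{DT18} are not needed here. Away from strong resonances the accuracy $\eps^{1/4}|\log\eps|^\alpha$ of \cite{Tr12} is better than ours.}
\end{rem}

\subsection{Structure of the paper}

${\bf 1.}$ In Section \ref{sec:step} we cut time into intervals of length of order $|\log\eps|$. During one interval, a {\it step}, the trajectory either stays near $\{q=0\}$ or goes once around the loop. The excursion adds to the increment of $y$ a term close to $\eps\Theta_x$. The steps solve a boundary value problem of Shilnikov type \cite{Sh}, which we treat in Section \ref{sec:proof} by Lin's method \cite{Lin}. For a related use of such problems see \cite{GT}.

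${\bf 2.}$ In Section \ref{sec:traj} the type of each step is drawn at random. The probabilities depend on the current point, and are chosen so that the mean increment of $y$, averaged over $x$, is directed along $\chi$. The idea of steering by an average of the vectors $\Theta_x$ is taken from \cite{DT18}. Compositions of several maps of a cylinder were used for diffusion by Moeckel \cite{Moe}, and random sequences of excursions were studied in \cite{KZZ,CGK,CG} in order to obtain limiting stochastic processes. The main point of our proof is Lemma \ref{lem:dens}: in $O(1/\eps)$ steps the density of the process grows by a bounded factor.

${\bf 3.}$ This bound allows us to apply, in Section \ref{sec:pass}, the averaging argument of Anosov, Kasuga and Neishtadt \cite{Ano,Kas,Nei}. Time averages differ noticeably from space averages only on a set of small volume, and so the process is seldom there. Some trajectories may be captured into a resonance, but most of them follow $\chi$.

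${\bf 4.}$ The Appendix contains an elementary estimate of time averages and the proof of Theorem \ref{typ}. None of the results cited above is used in the proofs.

\section{A step along the separatrix}
\label{sec:step}

We write $z=(y,x)$. After an affine change of $f$ and a linear symplectic change of $q$ we have $f=vu+O(|q|^3)$ and $\lambda(y):=F_f(y,0)>0$. The local stable and unstable curves of the saddle are $C^3$ graphs over the $v$-axis and the $u$-axis. Two shears, $u\mapsto u-\phi_1(v)$ and $v\mapsto v-\phi_2(u)$, turn them into pieces of these axes. The changes are symplectic, do not affect $z$ and $\Theta$, and leave $H$ of class $C^3$. We use these coordinates everywhere except in the Appendix. Put
$$
 L=\big\lceil 2|\log\eps|/\min\lambda\big\rceil,\qquad\text{so that}\quad e^{-\lambda L}\le\eps^2 .
$$
Throughout, $\eps$ is small, constants depend neither on $\eps$ nor on $\chi$, and $\tO(h)$ denotes a quantity bounded by $|h|L^c$ for some constant $c$.

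\subsection{Branches and probabilities}

\begin{lem}
\label{lem:prob}
There exist a compact neighbourhood $\KK'\subset\DD$ of $\KK$, a constant $c_0>0$, and for $i=1,\ldots,m$

(1) open sets $U_i\Subset\DD\times\mT^n$ and $C^2$ functions $\tau_i:\overline U_i\to(-1,1)$ such that $\Theta_\tau=0$ and $\Theta_{\tau\tau}\ne0$ at the points $(z,\tau_i(z))$,

(2) Lipschitz functions $p_i(z,\beta)\ge0$, $\beta\in\mR^n$, $|\beta|\le1$, which vanish for $z$ outside compact sets $\Sigma_i\subset U_i$,

\noindent such that $\sum p_i\le1$ and, with $V_i(z)=\Theta_x(z,\tau_i(z))$,
\begin{equation}
\label{mean}
 \sum_{i=1}^m\int_{\mT^n}p_i(y,x,\beta)\,V_i(y,x)\,dx=c_0\beta,\qquad y\in\KK'.
\end{equation}
\end{lem}
\textbf{Proof.}
Fix $y_0\in\KK$. Take finitely many vectors $\Theta_x(y_0,x^i,\tau^i)\in\VV(y_0)$ whose convex hull contains a neighbourhood of zero. By periodicity we may assume $|\tau^i|\le1/2$. The implicit function theorem gives the functions $\tau_i$ near $(y_0,x^i)$. Let $\varphi_i$ be smooth probability densities on $\mT^n$ concentrated near $x^i$, and let $A(y)$ be the matrix with columns $\int\varphi_i(x)V_i(y,x)\,dx$.

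The convex hull of the columns of $A(y_0)$ still contains a neighbourhood of zero. Hence $A(y_0)$ has rank $n$, and $A(y_0)a=0$ for a vector $a$ whose entries are positive and as large as we please. The vector
$$
 \alpha(y,\beta)=a+A^T(AA^T)^{-1}(\beta-Aa),\qquad A=A(y),
$$
satisfies $A\alpha=\beta$, and its entries are positive for $|\beta|\le1$ and $y$ near $y_0$. Cover $\KK$ by finitely many such neighbourhoods, and multiply the functions $\alpha_i\varphi_i$ by a partition of unity in $y$ and by a small constant $c_0$. \qed

The index $i=0$ will mean that no excursion is made. We put $p_0=1-\sum_{i\ge1}p_i$, $V_0=0$, $\Sigma_0=\KK'\times\mT^n$, and take a neighbourhood $U_0\Subset\DD\times\mT^n$ of $\Sigma_0$.

\subsection{Formulas for a step}

Let $R^t(y,x)=(y,x+\nu(y)t)$. Let $g^t$ be the map from time $0$ to time $t$ of the system with Hamiltonian $E(y)+\eps H_1(y,x,0,t)$. For $|t|\le L$ the maps $g^t$ and $(g^t)^{-1}$ are $\tO(\eps)$-close in $C^1$ to $R^t$ and $R^{-t}$. In particular,
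\begin{equation}
\label{Dg}
 \|D(g^t)^{-1}\|\le C(1+|t|).
\end{equation}
The function
$$
 V_{\rm in}(z)=-\int_{-L}^LH_{1x}(R^tz,0,t)\,dt
$$
has zero average over $x$, and its $C^1$ norm is $\tO(1)$.

\begin{lem}
\label{lem:step}
There is a positive $\rho=\tO(\eps)$ such that for all $i=0,\ldots,m$, $z\in U_i$ and $a,b\in[-\rho,\rho]$ system (\ref{ham}) has a solution $(z(t),v(t),u(t))$, $|t|\le L$, with
$$
 z(0)=z,\qquad v(-L)=a,\qquad u(L)=b .
$$
It is of class $C^1$ in $(z,a,b)$ and has the following properties.

(1) $|u(-L)|\le\rho$ and $|v(L)|\le\rho$. The functions $z(\pm L)-R^{\pm L}z$, $u(-L)$ and $v(L)$ of $(z,a,b)$ are $\tO(\eps)$ together with their first derivatives.

(2) $y(t)=y+\tO(\eps)$ and $y(L)-y(-L)=\eps\big(V_{\rm in}(z)+V_i(z)\big)+\tO(\eps^2)$.

(3) $|(g^{\pm L})^{-1}z(\pm L)-z|\le C\eps$.
\end{lem}

We prove the lemma in Section \ref{sec:proof}. The solutions constructed there are called {\it $i$-steps}, and $z$ is the {\it midpoint} of the step. It is important that (3) contains no power of $L$.

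\section{Construction of a trajectory}
\label{sec:traj}

\begin{dfn}
A $u$-curve is a $C^1$ graph $\{(\hat z(u),\hat v(u),u):|u|\le\rho\}$ with $|\hat v|\le\rho$ and $|\hat z'|,|\hat v'|\le\sqrt\eps$. Its centre is the point $\hat z(0)$. Exchanging $u$ and $v$, we define $v$-curves and their centres.
\end{dfn}

On such a curve the coordinate $z$ differs from the centre by $\tO(\eps^{3/2})$.

\begin{lem}
\label{lem:curve}
Let $\CC$ be a $u$-curve with centre $Z$, and let $\dist(R^LZ,\Sigma_i)\le\sqrt\eps$. Then for each $b\in[-\rho,\rho]$ exactly one $i$-step starts on $\CC$ and has $u(L)=b$. The final points of these steps form a $u$-curve $\CC^i$.

Similarly, if $\CC$ is a $v$-curve with centre $Z$ and $\dist(R^{-L}Z,\Sigma_i)\le\sqrt\eps$, then the initial points of the $i$-steps that end on $\CC$ form a $v$-curve.
\end{lem}
\textbf{Proof.}
Write $z(-L)=R^{-L}z+\zeta(z,a,b)$ and $u(-L)=\theta(z,a,b)$. A step starts at the point of $\CC$ with coordinate $u$ if and only if $a=\hat v(u)$ and
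$$
 z=R^L\big(\hat z(u)-\zeta(z,\hat v(u),b)\big),\qquad u=\theta(z,\hat v(u),b).
$$
By Lemma \ref{lem:step}(1) the right-hand sides take values in
$$
 \{|z-R^LZ|\le\sqrt\eps\}\times[-\rho,\rho]\subset U_i\times[-\rho,\rho].
$$
Their derivatives are $\tO(\sqrt\eps)$ with respect to $(z,u)$ and $\tO(\eps)$ with respect to $b$. By the contraction principle there is a unique solution $(z,u)$, and its derivative in $b$ is $\tO(\eps)$. Using Lemma \ref{lem:step}(1) again, we see that the derivatives of $z(L)$ and $v(L)$ in $b$ are $\tO(\eps)$. The second assertion has the same proof, since Lemma \ref{lem:step}(1) is symmetric under $(t,v,u)\mapsto(-t,u,v)$. \qed

\subsection{A random code}

Fix vectors $\beta_1,\beta_2,\ldots$ with $|\beta_j|\le1$. Let $Z_0$ be a random point whose density does not exceed $d_0$, and let $\CC_0=\{(Z_0,0,u):|u|\le\rho\}$. Given a $u$-curve $\CC_{j-1}$ with centre $Z_{j-1}$, put
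$$
 z_j=(g^{-L})^{-1}Z_{j-1}=R^LZ_{j-1}+\tO(\eps).
$$
If $z_j$ is not an interior point of $\Sigma_0$, the process stops. Otherwise we draw a symbol $\sigma_j\in\{0,\ldots,m\}$, equal to $i$ with probability $p_i(z_j,\beta_j)$, and put $\CC_j=\CC_{j-1}^{\sigma_j}$. Lemma \ref{lem:curve} applies because $z_j\in\Sigma_{\sigma_j}$.

Each point of $\CC_M$ is the end of a unique chain of $M$ steps in which the $j$-th step has type $\sigma_j$ and goes from $\CC_{j-1}$ to $\CC_j$. Since $L$ is an integer, this chain is a true trajectory of (\ref{ham}) of duration $2LM$. We call $\sigma=(\sigma_1,\ldots,\sigma_M)$ its code. By Lemma \ref{lem:step}(3) and (\ref{Dg}), the midpoint $z_j^*$ of the $j$-th step satisfies
\begin{equation}
\label{mid}
 |z_j^*-z_j|\le C\eps .
\end{equation}

\begin{lem}
\label{lem:dens}
On the event that the process makes at least $M$ steps, the distribution of $Z_M$ has density at most $d_0e^{C\eps M}$.
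\end{lem}
\textbf{Proof.}
${\bf 1.}$ For a code $\sigma$ let $\Omega_\sigma$ be the open set of points $Z_0$ for which $\sigma$ has positive probability
$$
 \pi_\sigma(Z_0)=\prod_{j=1}^Mp_{\sigma_j}(z_j,\beta_j).
$$
Define $G_\sigma$ on $\Omega_\sigma$ by $G_\sigma(Z_0)=Z_M$. Consider the chain that ends at the point of $\CC_M$ with $u=0$. It is obtained by solving contractions with $C^1$ parameters, so it is of class $C^1$ in $Z_0$. It joins points of the form $(Z_0,0,u)$ and $(Z_M,v,0)$. The flow preserves $dy\wedge dx+dv\wedge du$, and the second term vanishes on both $\{v=0\}$ and $\{u=0\}$. Hence $G_\sigma$ preserves $dy\wedge dx$, and therefore its Jacobian equals $1$. (This is a finite-time version of the fact that scattering maps are symplectic \cite{DLS08}.)

${\bf 2.}$ Now fix $Z$, suppose that $Z=G_\sigma(Z_0)$, and read the same chain backwards. It ends on the $v$-curve $\CC'_M=\{(Z,v,0):|v|\le\rho\}$. Suppose that its $j$-th step ends on a $v$-curve $\CC_j'$ with centre $Z_j'$, and put $z_j'=(g^L)^{-1}Z_j'$. As in (\ref{mid}), $|z_j^*-z_j'|\le C\eps$. Hence
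\begin{equation}
\label{zz'}
 |z_j-z_j'|\le2C\eps .
\end{equation}
Since $z_j\in\Sigma_{\sigma_j}$, the second part of Lemma \ref{lem:curve} applies. It shows that the $j$-th step starts on a $v$-curve $\CC'_{j-1}$ determined by $\CC'_j$ and $\sigma_j$. By induction,
\begin{equation}
\label{tail}
 \CC_j'\ \text{ and }\ z_j'\ \text{ depend only on }Z\text{ and }\sigma_{j+1},\ldots,\sigma_M .
\end{equation}
The chain starts with $v=0$, so $Z_0$ is the centre of $\CC_0'$. Thus $G_\sigma$ is injective.

${\bf 3.}$ By ${\bf 1}$ and ${\bf 2}$ the density of $Z_M$ at $Z$ is at most $d_0\sum_\sigma\pi_\sigma(G_\sigma^{-1}Z)$, where the sum is over the codes with $Z\in G_\sigma(\Omega_\sigma)$. The functions $p_i$ are Lipschitz, so by (\ref{zz'})
$$
 \sum_\sigma\pi_\sigma(G_\sigma^{-1}Z)\le\sum_\sigma\prod_{j=1}^M\big(p_{\sigma_j}(z_j',\beta_j)+C_1\eps\big).
$$
We sum over $\sigma_1$, then over $\sigma_2$, and so on. By (\ref{tail}), when we sum over $\sigma_j$, the points $z_j',\ldots,z_M'$ are fixed. Since $\sum_{i=0}^mp_i=1$, each summation contributes a factor of at most $1+(m+1)C_1\eps$. \qed

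\section{Passage along the curve}
\label{sec:pass}

The following estimate is the only information about resonances that we need, and the only place where ${\bf H_03}$ is used. It is proved in Section \ref{app:aver}.

\begin{lem}
\label{lem:aver}
Let $\psi:\KK'\times\mT^n\to\mR^n$ have zero average over $x$, and let $|\psi|$ and the Lipschitz constant of $\psi$ be at most $1$. Then for any ball $B$ of sufficiently small radius $\kap$ with centre in $\KK$, and any $N\ge2$,
$$
 \kap^{-n}\int_{B\times\mT^n}\Big|\sum_{j=1}^N\psi\big(R^{(2j-1)L}z\big)\Big|^2dz\le\frac{CN\log N}{\kap}.
$$
\end{lem}

\noindent\textbf{Proof of Theorem \ref{main}.}
${\bf 1.}$ Parametrize $\chi$ by arc length and put
$$
 \kap=\eps^{1/8},\quad N=\lceil\eps^{-2/5}\rceil,\quad h=c_0\eps N,\quad I=\lfloor|\chi|/h\rfloor,\quad y_l=\chi(lh),\quad 0\le l\le I .
$$
We run the process of Section \ref{sec:traj} for $I$ blocks of $N$ steps, numbered $l=0,\ldots,I-1$. In block $l$ all the vectors $\beta_j$ are equal to $\beta=(y_{l+1}-y_l)/h$; note that $|\beta|\le1$. The point $Z_0$ is uniformly distributed in $\{|y-y_0|<\kap/4\}\times\mT^n$.

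Let $\eta_l$ be the $y$-component of $Z_{lN}$. Let $\mathcal A_l$ be the event that the process makes at least $lN$ steps and $|\eta_s-y_s|\le\kap/2$ for all $s\le l$. In one block $y$ changes by $\tO(\eps N)=o(\kap)$, so on $\mathcal A_l$ the process completes block $l$. Define
$$
 e_l=|\eta_{l+1}-\eta_l-(y_{l+1}-y_l)|\ \text{ on }\mathcal A_l,\qquad e_l=0\ \text{ otherwise}.
$$
Since $\eps lN\le\Lambda/c_0$, Lemma \ref{lem:dens} shows that on $\mathcal A_l$ the point $Z=Z_{lN}$ has density $O(\kap^{-n})$. This density is supported in $\{|y-y_l|<\kap\}\times\mT^n$.

${\bf 2.}$ We estimate the expectation of $e_l$. Renumber the steps of block $l$ by $j=1,\ldots,N$. Lemma \ref{lem:step}(1) gives $Z_j=R^{2L}Z_{j-1}+\tO(\eps)$. As $\|DR^t\|\le C(1+|t|)$, it follows that
$$
 z_j=R^{(2j-1)L}Z+\tO(\eps N^2).
$$
By Lemma \ref{lem:step}(2) and (\ref{mid}), the $y$-component of $Z_j-Z_{j-1}$ equals
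$$
 \eps\big(V_{\rm in}(z_j)+V_{\sigma_j}(z_j)\big)+\tO(\eps^{3/2}).
$$
Put $\overline V=\sum_ip_i(\cdot,\beta)V_i$ and $\psi=V_{\rm in}+\overline V-c_0\beta$. By (\ref{mean}) the function $\psi$ has zero average over $x$. Its size and its Lipschitz constant are $\tO(1)$. Summing over the block, we obtain
$$
 \eta_{l+1}-\eta_l-h\beta=\eps\sum_{j=1}^N\big(V_{\sigma_j}-\overline V\big)(z_j)+\eps\sum_{j=1}^N\psi\big(R^{(2j-1)L}Z\big)+\tO(\eps^2N^3).
$$
The terms of the first sum are bounded, and each has zero mean given the past. They are therefore orthogonal, and the sum has mean absolute value $O(\sqrt N)$. For the second sum we use the bound on the density of $Z$, Lemma \ref{lem:aver} and the Cauchy--Schwarz inequality. Its mean absolute value on $\mathcal A_l$ is $\tO(\sqrt{N/\kap})$. Hence
$$
 {\bf E}\,e_l=\tO\big(\eps\sqrt{N/\kap}+\eps^2N^3\big).
$$

${\bf 3.}$ Since $I=O(1/(\eps N))$, we have
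$$
 {\bf E}\sum_{l<I}e_l=\tO\big((N\kap)^{-1/2}+\eps N^2\big)=\tO\big(\eps^{11/80}\big).
$$
For small $\eps$ this is less than $\kap/4=\eps^{10/80}/4$. So there is an outcome with $\sum e_l<\kap/4$. For this outcome the inequality $|\eta_0-y_0|<\kap/4$ and induction on $l$ show that all the events $\mathcal A_0,\ldots,\mathcal A_I$ occur.

Take a trajectory which ends on the resulting curve $\CC_{IN}$. During block $l$ its $y$-component stays within $\tO(\eps N)$ of $\eta_l$, and therefore within $\kap/2+o(\kap)$ of $y_l$. The final point of $\chi$ is within $h=o(\kap)$ of $y_I$. This proves (i) and (ii). The duration of the trajectory is
$$
 T=2LNI\le\frac{2L|\chi|}{c_0\eps},
$$
which proves (iii). \qed

\section{Proof of Lemma \ref{lem:step}}
\label{sec:proof}

Put $P=H_1+\eps H_2$. We consider the Hamiltonian $H_0+\mu P$ and later set $\mu=\eps$. First let $i\ge1$.

${\bf 1.}$ {\it Half of a step.} For $z\in U_i$ and $|\tau|\le2$ let
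$$
 w_0(t)=\big(R^tz,\gamma(y,t-\tau)\big)
$$
be the unperturbed homoclinic solution. There is a constant $t_0>0$ such that for $t\ge t_0$ the point $\gamma(y,t-\tau)$ lies on the local stable curve, a piece of the $v$-axis. On $[0,L]$ we look for a solution $w=w_0+W$, where $W=(Y,X,Q)$ and $Q=(Q^v,Q^u)$, such that
\begin{equation}
\label{bc}
 Y(0)=X(0)=0,\qquad\langle Q(0),\dot\gamma(y,-\tau)\rangle=0,\qquad Q^u(L)=b .
\end{equation}

Linearize this problem at $W=0$, $\mu=0$, and allow arbitrary bounded right-hand sides in the equations and in (\ref{bc}). Then $Y$ is found by integration, and so is $X$ once $Y$ and $Q$ are known. There remains a planar system $\dot Q=A(t)Q+\xi(t)$ with known $\xi$. For $t\ge t_0$ the equation for $Q^u$ does not contain $Q^v$, because the $v$-axis is invariant, and
$$
 A(t)=\diag(-\lambda,\lambda)+O(e^{-\lambda t}).
$$
We first find $Q^u$ on $[t_0,L]$ by integrating backwards from $L$. Next we find $Q$ on $[0,t_0]$ from $Q^u(t_0)$ and $\langle Q(0),\dot\gamma\rangle$. This problem is uniquely solvable, since a homogeneous solution with $Q^u(t_0)=0$ is a multiple of $\dot\gamma$; the bounds are uniform by compactness. Finally we find $Q^v$ on $[t_0,L]$ by integrating forwards. Both long integrations go in the direction of exponential decay. Hence the inverse of the linearized operator has norm $\tO(1)$.

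Suppose that the only nonzero datum is $Q^u(L)=1$. Then $Y=0$ and $Q^u=O(e^{\lambda(t-L)})$, and the same procedure gives $Q^v=O(e^{-\lambda L})$. For $t\ge t_0$ we have $f_v=0$ and $f_u=O(e^{-\lambda t})$ along $\gamma$, so $\dot X=F_{yf}\,df(Q)=O(e^{-\lambda L})$. Thus in this case
\begin{equation}
\label{lin}
 Y,\ X,\ Q^v=\tO(\eps^2).
\end{equation}

The nonlinear problem is an equation for $W\in C^1[0,L]$. It holds for $W=0$ when $b=\mu=0$, and its derivatives of order at most two in $(W,z,\tau,b,\mu)$ are $\tO(1)$. By the contraction principle, for $|b|,|\mu|\le\sqrt\eps$ it has a unique solution with $\|W\|\le\eps^{1/3}$. The first and second derivatives of $W$ in $(z,\tau,b,\mu)$ are $\tO(1)$, and $W$ vanishes identically for $b=\mu=0$.

Choose $c$ such that $\|W_\mu\|\le L^c$, and put $\rho=\eps L^{c+1}$. For $\mu=\eps$ and $|b|\le\rho$, the bounds on the derivatives and (\ref{lin}) give
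\begin{equation}
\label{W}
 W,\ W_z,\ W_\tau=\tO(\eps),\qquad W_b=\tO(1),\qquad Y_b,\ X_b,\ Q^v_b=\tO(\eps).
\end{equation}
Moreover, $\gamma(y,L-\tau)$ and its first derivatives are $\tO(\eps^2)$. In particular, $|v(L)|\le\eps L^c+\tO(\eps^2)\le\rho$.

The problem on $[-L,0]$ with the condition $v(-L)=a$ is solved in the same way, with $v$ and $u$ exchanged. We take $c$ large enough for both problems and for the one in ${\bf 3}$ below.

${\bf 2.}$ {\it Matching.} Both halves have $z(0)=z$. The points $q(\pm0)$ are close to $\gamma(y,-\tau)$ and lie on the normal to the loop at this point. The function $f$ is a local coordinate on the normal. So the halves form one solution if and only if $f(q(+0))=f(q(-0))$. Along solutions we have $\dot f=\eps\Phi$, where $\Phi=f_uP_v-f_vP_u$ is of class $C^2$. The matching condition is therefore
$$
 \int_{-L}^L\Phi(w(t),t)\,dt=\frac{f(q(L))-f(q(-L))}{\eps}.
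$$
If we replace $w$ by $w_0$, $P$ by $H_1$, and $[-L,L]$ by $\mR$, then by (\ref{Theta}) the left-hand side becomes $-\Theta_\tau(z,\tau)/\lambda$. On the right-hand side, $f$ vanishes to second order at the origin and $q(\pm L)=\tO(\eps)$. By (\ref{W}) the condition takes the form
$$
 \Theta_\tau(z,\tau)=\RR(z,\tau,a,b),\qquad\RR,\ \RR_z,\ \RR_\tau=\tO(\eps),\quad\RR_a,\ \RR_b=\tO(1).
$$
Since $\Theta_{\tau\tau}(z,\tau_i(z))$ is bounded away from zero, this equation has a solution $\tau=\tau_i(z)+\tO(\eps)$ whose first derivatives in $(z,a,b)$ are $\tO(1)$. This defines the $i$-step. Assertion (1) follows from (\ref{W}) and the chain rule. Assertion (2) follows by integrating $\dot y=-\eps P_x$ along $w=w_0+\tO(\eps)$ and comparing the result with (\ref{Theta}).

${\bf 3.}$ {\it The case $i=0$.} Here we take $w_0=(R^tz,0)$ and solve one problem on $[-L,L]$, with the conditions $Y(0)=X(0)=0$, $Q^v(-L)=a$, $Q^u(L)=b$. Now $A(t)=\diag(-\lambda,\lambda)$. In the linearized problem the datum $b$ affects only $Q^u=be^{\lambda(t-L)}$, and $a$ affects only $Q^v=ae^{-\lambda(t+L)}$. The argument of ${\bf 1}$ gives (1) and (2), and no matching is needed.

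${\bf 4.}$ {\it Assertion (3).} In all cases $|q(t)|\le Ce^{-\lambda|t|}+\tO(\eps)$. Since $|\dot f|\le C\eps|q|$ and $f(q(\pm L))=\tO(\eps^2)$, integration from the nearer end of $[-L,L]$ gives
$$
 |f(q(t))|\le C\eps e^{-\lambda|t|}+\tO(\eps^2).
$$
The $z$-component of the vector field (\ref{ham}) differs from the vector field that generates $g^t$ by $O(|f|+\eps|q|+\eps^2)$. Hence by (\ref{Dg})
$$
 \Big|\frac d{dt}(g^t)^{-1}z(t)\Big|\le C\eps(1+|t|)e^{-\lambda|t|}+\tO(\eps^2).
$$
Integrating from $0$ to $\pm L$, we obtain (3). \qed

\section{Appendix}

\subsection{Time averages}
\label{app:aver}

\textbf{Proof of Lemma \ref{lem:aver}.}
By ${\bf H_03}$ we can use $\omega=\nu(y)$ as coordinates near $B$. The Jacobian is bounded, and the image of $B$ lies in a cube $\Pi$ of side $C\kap$. The integrand is nonnegative, so it suffices to estimate its integral over $\Pi\times\mT^n$ with respect to $d\omega\,dx$.

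Expand the square. The diagonal terms contribute $O(N\kap^n)$. The term with indices $j\ne j'$ equals
$$
 \int_\Pi K(\omega,s\omega)\,d\omega,\qquad s=2L|j-j'|,\quad K(\omega,\theta)=\int_{\mT^n}\langle\psi(\omega,x),\psi(\omega,x+\theta)\rangle\,dx .
$$
The function $K$ is bounded and Lipschitz, and has zero average over $\theta\in\mT^n$. Pack $\Pi$ with cubes of side $1/s$, leaving a remainder of volume $O(\kap^{n-1}/s)$. On each small cube, freezing the first argument of $K$ changes the integrand by $O(1/s)$ and makes the integral zero. So the term is $O(\kap^{n-1}/s)$. It remains to note that $\sum_{j\ne j'}|j-j'|^{-1}=O(N\log N)$. \qed

\subsection{The Poincar\'e--Melnikov potential of a typical perturbation}

\textbf{Proof of Theorem \ref{typ}.}
Condition ${\bf H_1^*}$ is witnessed by finitely many simple zeros of $\Theta_\tau$. It therefore persists under small changes of $(y,c)$ and $C^2$-small changes of $\Theta$. The map $H_1\mapsto\Theta$ is continuous from $C^4$ to $C^3$, so openness follows by compactness. To prove density we use the standard argument of multijet transversality. Put $d=n+l$.

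${\bf 1.}$ The function $\LL(y,\xi,\tau)=\Theta(y,\xi-\nu\tau,\tau)$ is periodic in $(\xi,\tau)\in\mT^{n+1}$. For the perturbation $\phi(q)e^{2\pi i(\langle\hat k,x\rangle+k_0t)}$ it equals $-m_k(y)e^{2\pi i(\langle\hat k,\xi\rangle+k_0\tau)}$, where
$$
 m_k(y)=\int_{-\infty}^\infty e^{2\pi i(\langle\hat k,\nu\rangle+k_0)s}\big(\phi(\gamma(y,s))-\phi(0)\big)\,ds .
$$
If $\phi\ge0$ is a bump function at $q_*$ with small enough support, depending on $k$, then ${\rm Re}\,m_k>0$ on $\overline\DD$. This inequality survives a $C^1$-small change of $\phi$. Convolving with a narrow Gaussian, we may thus assume that $\phi$ is entire and bounded in complex strips. Taking real and imaginary parts for all $k$, we get real-analytic perturbations $h_1,h_2,\ldots$ whose potentials $\LL$ span, for each $y\in\overline\DD$, all real trigonometric polynomials on $\mT^{n+1}$.

${\bf 2.}$ Replace a given family by $H_1+\sum\alpha_jh_j$, where the $\alpha_j$ are independent and uniformly distributed in $[-\delta_j,\delta_j]$. We take the numbers $\delta_j>0$ so small that the series always converges and its sum lies in a prescribed neighbourhood of zero. We claim that almost surely the following holds for all $(y,c)$.
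\medskip

(a) The function $\LL$ does not have $d+2$ distinct critical points on $\mT^{n+1}$ with a common critical value.

(b) There are no distinct rational points $x^1,\ldots,x^{d+1}\in\mT^n$ and numbers $\tau^1,\ldots,\tau^{d+1}$ with $|\tau^i-\tau^j|<1$ such that $\Theta_\tau=\Theta_{\tau\tau}=0$ at all $(x^i,\tau^i)$.
\medskip

A violation of (a) is a solution of $(d+2)(n+1)+d+1$ equations in $(d+2)(n+1)+d$ unknowns, namely the points and $(y,c)$. For fixed $x^1,\ldots,x^{d+1}$, a violation of (b) is a solution of $2d+2$ equations in the $2d+1$ unknowns $\tau^1,\ldots,\tau^{d+1},y,c$. In both cases the equations are of class $C^1$, and there is one more equation than there are unknowns.

The equations are independent linear conditions on the $2$-jets of $\LL$ at distinct points of $\mT^{n+1}$; in (b) these points are $(x^i+\nu\tau^i,\tau^i)$. A trigonometric polynomial can have any prescribed $2$-jets at finitely many points. So at each solution the derivative of the system with respect to $(\alpha_1,\ldots,\alpha_J)$ is surjective for some $J$. Fix $J$ and $\alpha_{J+1},\alpha_{J+2},\ldots$ In the space of the unknowns and of $\alpha_1,\ldots,\alpha_J$, the solutions with this property lie in a $C^1$ manifold of dimension $J-1$. Its projection to $\mR^J$ has measure zero. The claim follows from Fubini's theorem, since there are countably many choices of $J$ and of the points $x^i$.

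${\bf 3.}$ We show that (a) and (b) imply ${\bf H_1^*}$. Fix $(y,c)$. The function $\Theta(x,\tau)$ attains its global maximum, and by (a) the points of maximum are isolated. Take a closed box $\Pi\times\Delta$ centred at one of them and containing no other, where the interval $\Delta$ has length less than $1$.

For every small $\beta\in\mR^n$ the function $\Theta-\langle\beta,x\rangle$ attains its maximum over the box only at interior points. Let $\bar x$ be the $x$-coordinate of such a point. If $\bar\tau$ is any maximum point of $\Theta(\bar x,\cdot)$ on $\Delta$, then $(\bar x,\bar\tau)$ is also a maximum point of $\Theta-\langle\beta,x\rangle$. Hence $\bar\tau$ is interior and $\Theta_x(\bar x,\bar\tau)=\beta$.

By (b), for all rational $x$ with at most $d$ exceptions, the critical points of $\Theta(x,\cdot)$ in $\Delta$ are nondegenerate. Take non-exceptional rational points $x^j\to\bar x$, and maximum points $\tau^j$ of $\Theta(x^j,\cdot)$ on $\Delta$. A subsequence of $\tau^j$ converges to a maximum point of $\Theta(\bar x,\cdot)$. Along this subsequence $\tau^j$ is eventually interior, so
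$$
 \Theta_x(x^j,\tau^j)\in\VV(y),\qquad\Theta_x(x^j,\tau^j)\to\beta .
$$
Thus the closure of $\VV(y)$ contains a neighbourhood of zero, and then so does the convex hull of $\VV(y)$. \qed

\begin{thebibliography}{99}

\bibitem{Ano} D.~V.~Anosov, Averaging in systems of ordinary differential equations with rapidly oscillating solutions, Izv. Akad. Nauk SSSR Ser. Mat. 24 (1960), 721--742.

\bibitem{Arn} V.~I.~Arnold, Instability of dynamical systems with many degrees of freedom, Dokl. Akad. Nauk SSSR 156 (1964), 9--12.

\bibitem{AKN} V.~I.~Arnold, V.~V.~Kozlov, A.~I.~Neishtadt, Mathematical Aspects of Classical and Celestial Mechanics, 3rd ed., Springer, 2006.

\bibitem{BBB} M.~Berti, L.~Biasco, P.~Bolle, Drift in phase space: a new variational mechanism with optimal diffusion time, J. Math. Pures Appl. 82 (2003), 613--664.

\bibitem{CG} M.~J.~Capi\'nski, M.~Gidea, Arnold diffusion, quantitative estimates, and stochastic behavior in the three-body problem, Comm. Pure Appl. Math. 76 (2023), 616--681.

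\bibitem{CGK} O.~Castej\'on, M.~Guardia, V.~Kaloshin, Random iteration of cylinder maps and diffusive behavior away from resonances, arXiv:1705.09571.

\bibitem{CdL} Q.~Chen, R.~de la Llave, Analytic genericity of diffusing orbits in a priori unstable Hamiltonian systems, Nonlinearity 35 (2022), 1986--2019.

\bibitem{CY} C.-Q.~Cheng, J.~Yan, Arnold diffusion in Hamiltonian systems: a priori unstable case, J. Differential Geom. 82 (2009), 229--277.

\bibitem{DT16} M.~N.~Davletshin, D.~V.~Treschev, Arnold diffusion in a neighborhood of strong resonances, Proc. Steklov Inst. Math. 295 (2016), 63--94.

\bibitem{DT18} M.~Davletshin, D.~Treschev, Arnold diffusion in multidimensional a priori unstable Hamiltonian systems, arXiv:1807.07832.

\bibitem{DLS08} A.~Delshams, R.~de la Llave, T.~M.~Seara, Geometric properties of the scattering map of a normally hyperbolic invariant manifold, Adv. Math. 217 (2008), 1096--1153.

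\bibitem{DLS16} A.~Delshams, R.~de la Llave, T.~M.~Seara, Instability of high dimensional Hamiltonian systems: multiple resonances do not impede diffusion, Adv. Math. 294 (2016), 689--755.

\bibitem{GT} V.~Gelfreich, D.~Turaev, Arnold diffusion in a priori chaotic symplectic maps, Comm. Math. Phys. 353 (2017), 507--547.

\bibitem{GLS} M.~Gidea, R.~de la Llave, T.~M.~Seara, A general mechanism of diffusion in Hamiltonian systems: qualitative results, Comm. Pure Appl. Math. 73 (2020), 150--209.

\bibitem{Gul} A.~Gulkanov, The Arnold diffusion conjecture for generic analytic Hamiltonian systems with three or more degrees of freedom, arXiv:2612.36634.

\bibitem{KZZ} V.~Kaloshin, J.~Zhang, K.~Zhang, Normally hyperbolic invariant laminations and diffusive behaviour for the generalized Arnold example away from resonances, arXiv:1511.04835.

\bibitem{Kas} T.~Kasuga, On the adiabatic theorem for the Hamiltonian system of differential equations in the classical mechanics, I--III, Proc. Japan Acad. 37 (1961), 366--382.

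\bibitem{Lin} X.-B.~Lin, Using Melnikov's method to solve Silnikov's problems, Proc. Roy. Soc. Edinburgh Sect. A 116 (1990), 295--325.

\bibitem{Moe} R.~Moeckel, Generic drift on Cantor sets of annuli, Contemp. Math. 292 (2002), 163--171.

\bibitem{Nei} A.~I.~Neishtadt, Averaging in multifrequency systems, II, Soviet Phys. Dokl. 21 (1976), 80--82.

\bibitem{Sh} L.~P.~Shilnikov, On a Poincar\'e--Birkhoff problem, Math. USSR-Sb. 3 (1967), 353--371.

\bibitem{Tr02} D.~Treschev, Multidimensional symplectic separatrix maps, J. Nonlinear Sci. 12 (2002), 27--58.

\bibitem{Tr04} D.~Treschev, Evolution of slow variables in a priori unstable Hamiltonian systems, Nonlinearity 17 (2004), 1803--1841.

\bibitem{Tr12} D.~Treschev, Arnold diffusion far from strong resonances in multidimensional a priori unstable Hamiltonian systems, Nonlinearity 25 (2012), 2717--2757.

\end{thebibliography}

\end{document}
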